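\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\tn}[1]{\mathbf{#1}}
\newcommand{\typset}[1]{\mathrm{typ}\{\m{#1}\}}
\newcommand{\ppoly}{\mathsf{P}/poly}
\newcommand{\palg}[1]{nu\mathsf{P}_{\m{#1}}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\MON}{\mathsf{MONOTONE}}
\newcommand{\MMON}{\mathsf{MULTIMONOTONE}}
\newcommand{\itdet}{\mathsf{nuItDet}}
\newcommand{\pw}{\mathsf{pwItDet}}
\newcommand{\Bool}{\mathsf{Bool}(\itdet,\MON)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Open Problem}

\begin{document}

\title[Circuits over finite algebras: dichotomy and undecidability]{Circuits over Finite Algebras: a Dichotomy for Hobby--McKenzie Varieties and Undecidability Beyond Them}
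\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawa\l{}ek and Krzaczkowski proved that polynomial-size circuits over a finite algebra from a congruence modular variety recognize either all of $\ppoly$ or only languages from $\NC^2\circ\MON$. We observe that these two classes coincide. We then prove a dichotomy with a decidable algebraic criterion, whose two cases are distinct unless iterated determinants capture $\ppoly$. It holds in every variety that omits types $\tn1$ and $\tn5$.

This range is the largest possible. We show, without any complexity assumption, that it is undecidable whether circuits over a given finite algebra recognize all of $\ppoly$, even for simple algebras of type $\tn5$ with a semilattice operation. Unless the above collapse occurs, an idempotent Malcev condition yields the dichotomy, or an effective classification, exactly when it fails in semilattices.
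\end{abstract}

\maketitle

\section{Introduction}

The power of a restricted model of computation is often governed by an algebraic structure behind it. Barrington's theorem \cite{Bar} rests on nonsolvable groups, and programs over other groups correspond to small circuit classes \cite{BST}. Evaluating a circuit over a finite monoid reduces to computing determinants if the monoid is solvable, and is $\mathsf P$-complete otherwise \cite{BMPT}. A similar dichotomy holds for finite semirings \cite{GHKL}. Building on \cite{IKK}, Kawa\l{}ek and Krzaczkowski \cite{KK} started a systematic study of the languages recognized by circuits over arbitrary finite algebras.

All algebras below are finite and have finitely many basic operations. A circuit over $\m A$ has variables and elements of $A$ at its leaves, and basic operations at its other gates.

\begin{definition}[\cite{KK}]
A \emph{program} over $\m A$ is a triple $(t,\iota,S)$, where $t$ is an $n$-ary circuit over $\m A$, $\iota\colon\{0,1\}\to A$ and $S\subseteq A$. It accepts $x\in\{0,1\}^n$ if $t[\iota](x)=t(\iota(x_1),\dots,\iota(x_n))$ belongs to $S$. The class $\palg A$ consists of the languages recognized by sequences $(t_n,\iota,S)$ of programs of polynomial size, with $\iota$ and $S$ independent of $n$.
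\end{definition}

We always have $\palg A\subseteq\ppoly$, and the basic question is when equality holds. The main theorem of \cite{KK} addresses it for algebras from congruence modular varieties. It gives upper bounds for nilpotent algebras, solvable algebras and subdirect products of totally ordered algebras, and it lists three conditions that force $\palg A=\ppoly$. For all the remaining algebras it gives $\palg A\subseteq\NC^2\circ\MON$, where $\MON$ stands for polynomial-size monotone circuits. Whether this last class is smaller than $\ppoly$ is left there as Open Problem~2. Simple algebras of type $\tn5$ are also left open.

It follows quickly from Berkowitz's slice functions \cite{Ber,Weg} that $\NC^2\circ\MON=\ppoly$ (Corollary~\ref{cor-vacuous}). Hence the last case of the classification is still to be settled, and it contains algebras of very different power.

\begin{example}\label{ex-two}
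Let $\m A_0$ be the direct product of $(\mathbb Z_2,+,+)$ and $(\{0,1\},\wedge,\vee)$. Let $\m A_1$ be its expansion by the operation $(x,y)\mapsto(y,0)$. Both algebras generate congruence modular varieties and fall under the last case of \cite[Theorem~7]{KK}. A program over $\m A_0$ combines one function that is affine modulo $2$ with one monotone function, so by Lemma~\ref{lem-chain} it cannot count modulo $3$. On the other hand, $nu\mathsf P_{\m A_1}=\ppoly$ by Theorem~\ref{thm-main}.
\end{example}

In this paper we settle this case and extend the classification to all varieties that satisfy some nontrivial congruence identity. One would like to drop the hypothesis on the variety altogether. We prove that this is impossible, and that no weaker idempotent Malcev condition can replace it.

\section{Results}

All circuit classes are nonuniform, and monotone circuits may use constants. We first recall some classes from \cite{KK}. For a sequence of primes $\bar p=(p_1,\dots,p_h)$, a \emph{$\bar p$-circuit} is a Boolean circuit with $h$ layers. A gate in layer $i$ evaluates an algebraic branching program over $GF(p_i)$ and tests whether the result lies in a given set. The sizes of the branching programs count towards the size of the circuit. The class $\itdet$ of \emph{iterated determinants} consists of the languages with polynomial-size $\bar p$-circuits for some $\bar p$. It satisfies $\NC^1\subseteq\itdet\subseteq\NC^2$.

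The class $\MMON$ consists of the finite Boolean combinations of languages from $\MON$. We write $\Bool$ for the finite Boolean combinations of languages from $\itdet\cup\MON$. We need one more class. A \emph{subcube} of $\{0,1\}^n$ is obtained by fixing some of the variables.

\begin{definition}
A language $L\in\ppoly$ belongs to $\pw$ (\emph{piecewise} iterated determinants) if there are a constant $c$, a sequence of primes $\bar p$ and a polynomial $w$ with the following property. For every $n$ there are $c$ monotone circuits of size at most $w(n)$ such that, on every subcube of $\{0,1\}^n$ where all of them are constant, $L$ is computed by a $\bar p$-circuit of size at most $w(n)$.
\end{definition}

Clearly $\Bool\subseteq\pw$.

An algebra is a \emph{Hobby--McKenzie algebra} if it satisfies an idempotent Malcev condition that fails in semilattices. That is, it has finitely many idempotent terms obeying a finite set of identities that no terms of the two-element semilattice obey. Equivalently, the variety it generates omits types $\tn1$ and $\tn5$ of tame congruence theory \cite[Theorem~9.8]{HM}. This is in turn equivalent to the variety satisfying a nontrivial congruence identity \cite{Kea}. Algebras from congruence modular, congruence $k$-permutable and congruence join-semidistributive varieties are all of this kind.

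\begin{theorem}\label{thm-dichotomy}
Let $\m A$ be a Hobby--McKenzie algebra. Then $\palg A=\ppoly$ or $\palg A\subseteq\pw$. Moreover, $\pw=\ppoly$ if and only if $\itdet=\ppoly$.
\end{theorem}

In particular, the two cases exclude each other unless $\ppoly=\NC^2$. To say which case occurs, we look at polynomial operations on two-element sets. Distinct elements $u,v$ form a \emph{lattice pair} if two binary polynomials restrict to the lattice operations on $\{u,v\}$. They form a \emph{Malcev pair} if some ternary polynomial $d$ satisfies $d(x,y,y)=d(y,y,x)=x$ for $x,y\in\{u,v\}$. We write $(a,b)\to(u,v)$ if some unary polynomial sends $a$ to $u$ and $b$ to $v$.

\begin{definition}
An algebra $\m A$ is \emph{rich} if it has a lattice pair $(u,v)$ such that one of the following holds.
\begin{enumerate}
\item[(N)] There are $a,b\in A$ with $(a,b)\to(u,v)$ and $(a,b)\to(v,u)$.
\item[(M)] There is a Malcev pair $(s,s')$ with $(u,v)\to(s,s')$.
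\end{enumerate}
\end{definition}

Richness is decidable, since it involves only polynomial operations of arity at most three. As in \cite{KK}, we call an algebra \emph{totally ordered} if its operations preserve a total order.

\begin{theorem}\label{thm-main}
Let $\m A$ be a finite algebra.
\begin{enumerate}
\item If $\m A$ is rich, then $\palg A=\ppoly$.
\item If $\m A$ is a Hobby--McKenzie algebra and is not rich, then $\palg A\subseteq\pw$.
\item If $\m A$ is from a congruence modular variety, then $\m A$ is not rich if and only if it is a subdirect product of solvable algebras and totally ordered algebras. The union of the classes $\palg A$ over all such algebras is exactly $\Bool$.
\item If $\typset A\subseteq\{\tn3,\tn4\}$ and $\m A$ is not rich, then $\palg A\subseteq\MMON\subsetneq\ppoly$.
\end{enumerate}
\end{theorem}

Items (1) and (4) need no assumption on the variety generated by $\m A$. Solvable Hobby--McKenzie algebras have a Malcev term, so the finer bounds of \cite{KK} for solvable and nilpotent algebras apply to them unchanged.

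For general algebras no decidable criterion exists. The obstruction appears already among simple algebras, in the one type not covered by \cite[Theorem~36]{KK}.

\begin{theorem}\label{thm-undec}
It is undecidable whether a given finite algebra $\m A$ satisfies $\palg A=\ppoly$. This remains true under the promise that $\m A$ is simple of type $\tn5$, has a semilattice operation, and either $\palg A=\ppoly$ or programs over $\m A$ need size $2^{\Omega(n)}$ to compute parity.
\end{theorem}

Together, these results determine the exact range of the classification.

\begin{corollary}\label{cor-opt}
Assume that $\itdet\ne\ppoly$. Then a Hobby--McKenzie algebra $\m A$ has $\palg A=\ppoly$ if and only if it is rich. Moreover, if $\mathcal K$ is the class of finite algebras satisfying an idempotent Malcev condition $\Sigma$, then the following are equivalent.
\begin{enumerate}
\item $\Sigma$ fails in semilattices.
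\item Every $\m A\in\mathcal K$ has $\palg A=\ppoly$ or $\palg A\subseteq\pw$.
\item Some algorithm decides, given $\m A\in\mathcal K$, whether $\palg A=\ppoly$.
\end{enumerate}
\end{corollary}

Theorems~\ref{thm-dichotomy}, \ref{thm-main} and~\ref{thm-undec} are unconditional. The assumption in Corollary~\ref{cor-opt} is necessary, as we explain in Section~\ref{sec-final}. We now derive these statements from the results of the later sections.

\begin{proof}[Proof of Theorems~\ref{thm-dichotomy} and~\ref{thm-main}]
In Theorem~\ref{thm-main}, item (1) is Theorem~\ref{thm-rich} and item (2) is Theorem~\ref{thm-hm}. Item (3) consists of Theorems~\ref{thm-cm} and~\ref{thm-cm-class}. In item (4), Lemma~\ref{lem-sigma} shows that the congruence $\sigma$ of Section~\ref{sec-hm} is the equality relation for every choice of $\iota$. So Lemma~\ref{lem-mon} gives $\palg A\subseteq\MMON$, and parity is not in $\MMON$ by Lemma~\ref{lem-chain}. Theorem~\ref{thm-dichotomy} follows from items (1) and (2) and Lemma~\ref{lem-pw}.
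\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-undec} and Corollary~\ref{cor-opt}]
Theorem~\ref{thm-undec} follows from Lemmas~\ref{lem-simple}, \ref{lem-mortal} and~\ref{lem-immortal}, which give a reduction from an undecidable problem. In the corollary, the first claim and the implications from (1) to (2) and (3) follow from Theorems~\ref{thm-dichotomy} and~\ref{thm-main}. If $\Sigma$ holds in semilattices, then $\mathcal K$ contains every finite algebra with a semilattice operation. Then (2) fails by Theorem~\ref{thm-eight}, and (3) fails by Theorem~\ref{thm-undec}.
\end{proof}

\section{Background material}

\subsection{Universal algebra}

Let $\alpha\prec\beta$ be a covering pair of congruences of $\m A$, also called a prime quotient. An \emph{$(\alpha,\beta)$-minimal set} is a minimal set of the form $U=f(A)$, where $f$ is a unary polynomial with $f(\beta)\not\subseteq\alpha$. Its \emph{traces} are the sets $U\cap x/\beta$ that are not contained in one $\alpha$-class, and its \emph{body} is the union of the traces. Every prime quotient has one of the types $\tn1,\dots,\tn5$. The type does not change when we factor by a congruence below $\alpha$. The set of types occurring in $\m A$ is $\typset A$, and $\m A$ is \emph{solvable} if $\typset A\subseteq\{\tn1,\tn2\}$.

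\begin{fact}[\cite{HM}]\label{fact-tct}
Let $U$ be an $(\alpha,\beta)$-minimal set of $\m A$.
\begin{enumerate}
\item[(T1)] Some unary polynomial $e$ with range $U$ is the identity on $U$. Every pair in $\beta\setminus\alpha$ is sent to a pair in $\beta\setminus\alpha$ by some unary polynomial with range $U$ (Theorem~2.8).
\item[(T2)] In type $\tn2$, any two distinct elements of the body form a Malcev pair (Lemma~4.20).
\item[(T3)] In types $\tn3$ and $\tn4$, the body is a single trace $\{0,1\}$, and it is a lattice pair. Some binary polynomial $p$ satisfies $p(x,x)=p(x,1)=p(1,x)=x$ for all $x\in U$ (Lemmas~4.15 and~4.17).
\item[(T4)] In types $\tn1$ and $\tn2$ the quotient is abelian (Theorem~5.7). In particular, no $(x,y)\in\beta\setminus\alpha$ admits a binary polynomial $p$ with $p(x,x)=p(x,y)=p(y,x)=x$ and $p(y,y)=y$.
\item[(T5)] In a congruence modular variety, $U$ equals its body (Theorem~8.5).
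\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Chapter~7]{HM}}; see also \cite{BKS}]\label{fact-malcev}
A solvable algebra in a locally finite variety omitting type $\tn1$ has a Malcev term. In particular, so does every solvable Hobby--McKenzie algebra.
\end{fact}

\subsection{Circuit combinatorics}

We use the following description of solvable Malcev algebras.

\begin{fact}[{\cite[Lemma~24, Theorems~25 and~27]{KK}}]\label{fact-solv}
For every solvable Malcev algebra $\m R$ there is $\bar p$ such that each $n$-ary program of size $l$ over $\m R$ is computed by a $\bar p$-circuit of size polynomial in $n+l$. Conversely, for every $\bar p$ there is a solvable Malcev algebra $\m R$ such that $\palg R$ contains all languages with polynomial-size $\bar p$-circuits.
\end{fact}

By De Morgan's laws, every Boolean circuit $F$ can be written as $F(x)=F^+(x,\neg x)$ with a monotone circuit $F^+$ of linear size. We write $|x|$ for the number of ones in $x$. The next lemma is due to Berkowitz \cite{Ber}; see also \cite[Chapter~6]{Weg}.

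\begin{lemma}\label{lem-slice}
Let $F$ be an $n$-ary Boolean circuit of size $l$. There are monotone circuits $U_k\le V_k$, for $0\le k\le n$, of size polynomial in $n+l$, such that $U_k(x)\neq V_k(x)$ if and only if $|x|=k$ and $F(x)=1$.
\end{lemma}

\begin{proof}
The threshold function $T_k(x)=[\,|x|\ge k\,]$ has polynomial-size monotone circuits. In $F^+(x,\neg x)$ replace each $\neg x_i$ by $T_k$ of the other $n-1$ variables. The resulting monotone circuit $F_k$ agrees with $F$ when $|x|=k$. Put $U_k=T_{k+1}$ and $V_k=(F_k\wedge T_k)\vee T_{k+1}$.
\end{proof}

Thus $F=\bigoplus_k(U_k\oplus V_k)$, which answers Open Problem~2 of \cite{KK} in the negative.

\begin{corollary}\label{cor-vacuous}
$\NC^2\circ\MON=\itdet\circ\MON=\ppoly$.
\end{corollary}

This argument uses polynomially many monotone functions. A bounded number of them behaves differently. Call subcubes $X_1,\dots,X_k$ \emph{increasing} if the top of each $X_j$ is below or equal to the bottom of $X_{j+1}$. For example, split the variables into $k$ blocks. Let $X_j$ leave block $j$ free, set the earlier blocks to $1$ and set the later blocks to $0$.

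\begin{lemma}\label{lem-chain}
Let $X_1,\dots,X_k$ be increasing subcubes. Any fewer than $k$ Boolean functions, each monotone or antitone, are simultaneously constant on some $X_j$.
\end{lemma}

\begin{proof}
A monotone function that is not constant on $X_j$ is $0$ on all the earlier subcubes and $1$ on all the later ones. So each of the functions is nonconstant on at most one subcube.
\end{proof}

\begin{lemma}\label{lem-pw}
$\pw=\ppoly$ if and only if $\itdet=\ppoly$.
\end{lemma}

\begin{proof}
One direction follows from $\itdet\subseteq\pw$. For the other, let $L\in\ppoly$. Let $L^\oplus$ consist of the words made of $n$ blocks of length $n$, an odd number of which belong to $L$. Suppose that $L^\oplus\in\pw$, with $c$ monotone circuits. For $n>c$, Lemma~\ref{lem-chain} gives a subcube with exactly one free block on which these circuits are constant. There $L^\oplus$ restricts to $L\cap\{0,1\}^n$ or to its complement. Hence $L\in\itdet$.
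\end{proof}

\section{Rich algebras}

Condition (N) supplies negations at the inputs, as in \cite[Lemma~16]{KK}. Condition (M) allows us to add up slices at the output.

\begin{theorem}\label{thm-rich}
If $\m A$ is rich, then $\palg A=\ppoly$.
\end{theorem}

\begin{proof}
Let $F$ be a Boolean circuit. Identify the lattice pair $(u,v)$ with $(0,1)$. Then every monotone circuit can be simulated over $\m A$ with a constant overhead.

If (N) holds, put $\iota(0)=a$ and $\iota(1)=b$. The two unary polynomials turn $\iota(x_i)$ into $x_i$ and into $\neg x_i$, so we can compute $F^+(x,\neg x)$.

Suppose that (M) holds. Let $g$ be a unary polynomial with $g(u)=s$ and $g(v)=s'$, and let $d$ witness that $(s,s')$ is a Malcev pair. Put $\iota(0)=u$ and $\iota(1)=v$. With $U_k,V_k$ from Lemma~\ref{lem-slice}, compute
\[
z_0=s,\qquad z_{k+1}=d\bigl(z_k,g(U_k),g(V_k)\bigr)\quad(0\le k\le n).
\]
If $U_k=V_k$, then $z_{k+1}=z_k$. This fails for at most one $k$, and it fails for some $k$ exactly when $F(x)=1$. For that $k$ we get $z_{k+1}=d(s,s,s')=s'$. So $z_{n+1}=s'$ if and only if $F(x)=1$.
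\end{proof}

\section{Hobby--McKenzie algebras}\label{sec-hm}

In this section we fix $\iota$ and put $a=\iota(0)$ and $b=\iota(1)$. Let $\preceq$ be the transitive closure of the set of pairs $(c,c')$ with $(a,b)\to(c,c')$. It is a preorder, and $a\preceq b$. Unary polynomials preserve $\preceq$. By changing one argument at a time we see that all polynomials do. Hence
\[
\sigma=\{(c,c'): c\preceq c'\text{ and }c'\preceq c\}
\]
is a congruence. Modulo $\sigma$, programs are monotone.

\begin{lemma}\label{lem-mon}
For every circuit $t$ over $\m A$ and every $c\in A$, the function $m_c(x)=[\,c\preceq t[\iota](x)\,]$ has a monotone circuit of size linear in the size of $t$. The values $m_c(x)$, for $c\in A$, determine the $\sigma$-class of $t[\iota](x)$.
\end{lemma}

\begin{proof}
Since $a\preceq b$, the function $[c\preceq\iota(x_i)]$ is $0$, $1$ or $x_i$. For a basic operation $f$ we have
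\[
[c\preceq f(y_1,\dots,y_k)]=\bigvee_{\bar c\,:\ c\preceq f(c_1,\dots,c_k)}\ \bigwedge_{i=1}^k\,[c_i\preceq y_i].
\]
So we can compute these $|A|$ bits gate by gate. The second claim is clear.
\end{proof}

Next we describe the congruence $\sigma$. Minimal sets may now have elements outside their bodies, and the proof has to avoid them.

\begin{lemma}\label{lem-sigma}
Suppose that $\typset A\subseteq\{\tn2,\tn3,\tn4\}$ and that $\m A$ is not rich. Then all steps of a maximal chain of congruences from $0_{\m A}$ to $\sigma$ have type $\tn2$. Consequently, for all distinct $\sigma$-related $c,c'$ there is a Malcev pair $(s,s')$ with $(c,c')\to(s,s')$.
\end{lemma}

\begin{proof}
Suppose that some step has type $\tn3$ or $\tn4$, and let $\alpha\prec\beta$ be the highest such step. Take an $(\alpha,\beta)$-minimal set $U$, with $e$, $\{0,1\}$ and $p$ as in (T1) and (T3).

We claim that $U\cap 1/\sigma=\{0,1\}$. Since $U\cap1/\beta=\{0,1\}$, any further element $x$ of this set would have $(x,1)\in\delta\setminus\gamma$ for a higher step $\gamma\prec\delta$. That step has type $\tn2$, so the polynomial $p$ would contradict (T4).

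Since $0\preceq1\preceq0$, there is a closed walk through $0$ and $1$ in which every step $(c,c')$ satisfies $(a,b)\to(c,c')$. The whole walk lies in $1/\sigma$. Its image under $e$ is a closed walk of the same kind. By the claim, this image lies in $\{0,1\}$, and it visits both elements. Thus $(a,b)\to(0,1)$ and $(a,b)\to(1,0)$. This is (N), a contradiction.

Finally, a pair of distinct $\sigma$-related elements lies in $\delta\setminus\gamma$ for some step $\gamma\prec\delta$. By (T1) it is sent to two distinct elements of a trace, and (T2) applies.
\end{proof}

Even if the output of a circuit stays in one $\sigma$-class, its inner gates may perform arbitrary monotone computations. The main step is to show that the output can be computed without them, in a solvable algebra.

Let $\cI$ be the set of \emph{intervals} $[c,c']=\{x:c\preceq x\preceq c'\}$ with $c\preceq c'$. The $\sigma$-classes are the intervals $[c,c]$. For $I\in\cI$ and $x,y\in I$, write $x\sim_I y$ if $h(x)=h(y)$ for every unary polynomial $h$ of $\m A$ that maps $I$ into a single $\sigma$-class. The following two properties are immediate.
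\begin{enumerate}
\item[(a)] If $I$ is a $\sigma$-class, then $\sim_I$ is the equality relation.
\item[(b)] If $g$ is a unary polynomial with $g(I)\subseteq J$, then $x\sim_Iy$ implies $g(x)\sim_Jg(y)$.
\end{enumerate}

Assume that $\m A$ is a Hobby--McKenzie algebra, and fix idempotent terms witnessing this. Let $P=\prod_{I\in\cI}I$ and fix $o\in P$. For $x\in I$, let $\langle x\rangle_I$ be $o$ with its $I$-coordinate replaced by $x$. The algebra $\m P$ has universe $P$ and the following operations.
\begin{itemize}
\item The fixed idempotent terms, acting coordinatewise. They preserve every interval, because they are idempotent and preserve $\preceq$.
\item The $|\cI|$-ary operation $\Delta$ whose $I$-coordinate is the $I$-coordinate of its $I$-th argument.
\item For each basic operation $f$ of $\m A$ and all intervals with $f(I_1\times\dots\times I_k)\subseteq J$, the operation
\[
f_{\bar I,J}(y_1,\dots,y_k)=\bigl\langle f(y_1(I_1),\dots,y_k(I_k))\bigr\rangle_J .
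\]
\end{itemize}
Each coordinate of a polynomial of $\m P$ is a polynomial of $\m A$ in the coordinates of the arguments. Changing these coordinates one at a time and using (b), we see that the product $\sim$ of the relations $\sim_I$ is a congruence of $\m P$. Put $\m R=\m P/{\sim}$.

\begin{lemma}\label{lem-R}
If $\m A$ is not rich, then $\m R$ is a solvable Malcev algebra.
\end{lemma}

\begin{proof}
The operations of the first kind make $\m P$ and $\m R$ Hobby--McKenzie algebras. So they omit types $\tn1$ and $\tn5$. By Fact~\ref{fact-malcev}, it suffices to exclude a prime quotient $\alpha\prec\beta$ of $\m P$ of type $\tn3$ or $\tn4$ with ${\sim}\subseteq\alpha$.

Suppose that there is one. The maps $e_I(y)=\langle y(I)\rangle_I$ are polynomials of $\m P$, obtained from $\Delta$ by substituting $o$ for all arguments but one. We have $y=\Delta((e_I(y))_{I\in\cI})$ for all $y\in P$. Hence $e_I(\beta)\not\subseteq\alpha$ for some $I$, and $e_I(P)$ contains an $(\alpha,\beta)$-minimal set. By (T3), its trace is a lattice pair $\langle u\rangle_I,\langle v\rangle_I$ of $\m P$, and this pair is not in $\alpha$.

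Substitute $\langle x\rangle_I$ and $\langle y\rangle_I$ into the two lattice polynomials and read off the $I$-coordinate. This gives binary polynomials of $\m A$ in $x$ and $y$, which show that $(u,v)$ is a lattice pair of $\m A$. Since $u\not\sim_Iv$, some unary polynomial sends $(u,v)$ to a pair of distinct $\sigma$-related elements. By Lemma~\ref{lem-sigma}, that pair is sent further to a Malcev pair. This is (M), a contradiction.
\end{proof}

\begin{theorem}\label{thm-hm}
If $\m A$ is a Hobby--McKenzie algebra and is not rich, then $\palg A\subseteq\pw$.
\end{theorem}

\begin{proof}
Let $(t,\iota,S)$ be a program, and take the $|A|$ monotone functions $m_c$ from Lemma~\ref{lem-mon}. Let $X$ be a subcube on which they are constant, with bottom $x^0$ and top $x^1$. We treat the variables fixed in $X$ as constants.

Write $G(x)$ for the value of a gate $G$ on input $x$, and put $I_G=[G(x^0),G(x^1)]$. For a free variable this interval is $[a,b]$. If $G=f(H_1,\dots,H_k)$, then $f(I_{H_1}\times\dots\times I_{H_k})\subseteq I_G$, because $f$ preserves $\preceq$. Replace each such gate by the corresponding operation $f_{\bar I,J}$, and each constant $c$ by $\langle c\rangle_{[c,c]}$. Encode the bits by $\langle a\rangle_{[a,b]}$ and $\langle b\rangle_{[a,b]}$. We obtain a circuit over $\m P$ in which every gate $G$ has the value $\langle G(x)\rangle_{I_G}$ for $x\in X$.

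By the choice of $X$, the interval of the output gate is a $\sigma$-class. By (a), the output of the new circuit modulo $\sim$ therefore determines $t[\iota](x)$. So on $X$ our program agrees with a program of the same size over $\m R$. The algebra $\m R$ depends only on $\m A$ and $\iota$. Lemma~\ref{lem-R} and Fact~\ref{fact-solv} complete the proof.
\end{proof}

\section{Congruence modular varieties}

In the modular case the solvable and the ordered behaviour separate globally. A decomposition in the same spirit governs circuit satisfiability \cite{IK}. The order used below comes from \cite[Lemmas~14 and~16]{KK}.

\begin{theorem}\label{thm-cm}
An algebra $\m A$ from a congruence modular variety is not rich if and only if it is a subdirect product of solvable algebras and totally ordered algebras.
\end{theorem}

\begin{proof}
Suppose that $\m A$ is not rich. Let $\eta$ be a meet irreducible congruence with unique cover $\eta^*$. It suffices to show that $\m A/\eta$ is solvable or totally ordered. Let $U$ be an $(\eta,\eta^*)$-minimal set, and let $\mathcal G$ be the set of unary polynomials with range contained in $U$. The relation
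\[
\{(x,y): (g(x),g(y))\in\eta\text{ for all }g\in\mathcal G\}
\]
is a congruence. It contains $\eta$, and by (T1) it does not contain $\eta^*$. So it equals $\eta$.

If $(\eta,\eta^*)$ has type $\tn2$, then by (T2) and (T5) every pair outside $\eta$ is sent to a Malcev pair. As (M) fails, all lattice pairs lie in $\eta$. By (T3), no prime quotient above $\eta$ has type $\tn3$ or $\tn4$. Hence $\m A/\eta$ is solvable.

Otherwise $U=\{0,1\}$ is a lattice pair outside $\eta$, by (T3) and (T5). Put $x\le y$ if $g(x)\le g(y)$ for all $g\in\mathcal G$. This preorder is preserved by all polynomials, and its symmetric part is $\eta$. It is total because (N) fails. So $\m A/\eta$ is totally ordered.

Conversely, let $\m A$ be a subdirect product as in the statement. By (T4), a lattice pair $(u,v)$ collapses in every solvable factor. It therefore survives in a totally ordered factor, which excludes (N). A Malcev pair collapses in every totally ordered factor, since $s\le s'$ gives $s'=d(s,s,s')\le d(s,s',s')=s$. It therefore survives in a solvable factor, which excludes (M).
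\end{proof}

\begin{theorem}\label{thm-cm-class}
The union of the classes $\palg A$, over all algebras $\m A$ from congruence modular varieties that are not rich, equals $\Bool$.
\end{theorem}

\begin{proof}
The value of a program is determined by its values in the factors given by Theorem~\ref{thm-cm}. In a solvable factor, each possible value is tested in $\itdet$, by Facts~\ref{fact-malcev} and~\ref{fact-solv}. In a totally ordered factor, $\preceq$ is contained in the order or in its reverse. So $\sigma$ is the equality relation there, and Lemma~\ref{lem-mon} applies. This proves one inclusion.

Now let $L$ be a Boolean combination of languages $L_1,\dots,L_k\in\itdet\cup\MON$. By Fact~\ref{fact-solv}, each $L_i$ is recognized over an algebra $\m A_i$ that is solvable Malcev or is the two-element lattice. On $A_1\times\dots\times A_k$, let each basic operation of $\m A_i$ act on coordinate $i$, and act as the first projection on the other coordinates. Add the $k$-ary operation $\Delta$ that takes coordinate $i$ from argument $i$.

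The resulting algebra is a direct product of algebras term equivalent to the $\m A_i$. It generates a congruence modular variety, since $\Delta$ combines the Day terms of the factors. By Theorem~\ref{thm-cm} it is not rich. Applying $\Delta$ to the circuits for $L_1,\dots,L_k$ gives programs for $L$.
\end{proof}

\section{Simple algebras of type 5}

Let $\cM$ be a finite nonempty set of $r\times r$ integer matrices, and let $v\in\{0,1\}^r$ be nonzero. Call $(\cM,v)$ \emph{mortal} if $M_1\cdots M_\ell\,v=0$ for some $M_1,\dots,M_\ell\in\cM$. Paterson \cite{Pat} proved that it is undecidable whether a finite set of $3\times3$ integer matrices has a product equal to zero. Let such matrices act on $3\times 3$ matrices by left multiplication, and let $v$ be the identity matrix. This shows that mortality of $(\cM,v)$ is undecidable for $r=9$.

We construct an algebra $\m A=\m A(\cM,v)$ whose circuits can check linear identities. Such checks will allow us to multiply Boolean values exactly when $(\cM,v)$ is mortal. Failed checks produce an absorbing element. This device is familiar from McKenzie's undecidability constructions \cite{McK}, and it also appears in \cite[Example~37]{KK}.

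Let $K=1+\max_{M\in\cM}\max_i\sum_j|M_{ij}|$. Let $D$ be the disjoint union of
\[
B=\{0,1\},\qquad C=\{-K,\dots,K\},\qquad Q=\{0,1\}^r,
\]
and let $A=D\cup\{\bot\}$. For $c\in C^r$, let $c^+\in Q$ have ones exactly at the positions where $c$ equals $1$. The basic operations are listed below. Each of them returns $\bot$ in all cases that are not described.
\begin{enumerate}
\item $\mathrm{and}\colon B^2\to B$ is the conjunction.
\item $\mathrm{num}\colon B\to C$ sends $0$ to $0$ and $1$ to $1$.
\item $\mathrm{sub}(c,c')=c-c'\in C$, if $c,c'\in C$ and $|c-c'|\le K$.
\item For each $M\in\cM$, an operation of arity $2r+1$ with $\mathrm{step}_M(q,c,e)=c^+$, if $q\in Q$, $c,e\in C^r$ and $Mc^+=q+e$.
\item $\mathrm{out}$ sends $0\in Q$ to $0\in C$, and $v\in Q$ to $1\in C$.
\item For all $s,s'\in D$, a unary operation $\tau_{s,s'}$ with $\tau_{s,s'}(s)=s'$.
\item $x\sqcap y=x$, if $x=y$.
\end{enumerate}
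The algebra $\m A$ is computable from $(\cM,v)$. Every operation returns $\bot$ as soon as one of its arguments is $\bot$.

\begin{lemma}\label{lem-simple}
The algebra $\m A$ is simple of type $\tn5$, and $\sqcap$ is a semilattice operation.
\end{lemma}

\begin{proof}
The claim about $\sqcap$ is clear. If a congruence relates $s\in D$ to another element, then applying $\tau_{s,s'}$ shows that it relates every $s'\in D$ to $\bot$. So $\m A$ is simple. The set $\{s,\bot\}=\tau_{s,s}(A)$ is minimal. Since $\bot$ is absorbing, the operations induced on this set are exactly the constants and the $\sqcap$-meets of variables.
\end{proof}

\subsection{The mortal case}

\begin{lemma}\label{lem-mortal}
If $(\cM,v)$ is mortal, then $\palg A=\ppoly$.
\end{lemma}

\begin{proof}
Let $M_1\cdots M_\ell\,v=0$. Put $v_\ell=v$ and $v_{j-1}=M_jv_j$, so that $v_0=0$. Choose $d\ge1$ such that all entries of all $v_j$ have absolute value at most $2^{d-1}$.

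Let $Y=\{0,1\}^{d+1}$, with coordinates $y_0,\dots,y_d$. Call a function $Y\to A$ \emph{available} if a circuit over $\m A$ computes it from the monomials of degree at most $d$, regarded as functions $Y\to C$. We will show that the monomial $y_0\cdots y_d$ is available. Put
\[
\varepsilon(y)=(-1)^{d+1-|y|},\qquad \mu(F)=\sum_{y\in Y}\varepsilon(y)F(y).
\]

\emph{Step 1. Every $F\colon Y\to C$ with $\mu(F)=0$ is available.}
Using $\mathrm{sub}$ we can negate available $C$-valued functions, and we can add them as long as the values stay in $C$. The identity $F\cdot(1-y_i)=F-Fy_i$ shows, by induction on the number of negative literals, that all products of at most $d$ literals are available.

Let $\delta_y$ be the indicator function of $y\in Y$, and put $E_{y,z}=\varepsilon(y)\delta_y-\varepsilon(z)\delta_z$. If $y$ and $z$ are adjacent, then $E_{y,z}=\pm(\delta_y+\delta_z)$, which up to sign is a product of $d$ literals. Since $E_{y,z}+E_{z,z'}=E_{y,z'}$, all the functions $E_{y,z}$ are available. If $F\ne0$ and $\mu(F)=0$, choose $y,z$ with $\varepsilon(y)F(y)>0>\varepsilon(z)F(z)$. Then $F-E_{y,z}$ takes values in $C$, satisfies $\mu(F-E_{y,z})=0$, and has a smaller sum of absolute values than $F$. Step 1 follows by induction.

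\emph{Step 2. The monomial $y_0\cdots y_d$ is available.}
There are $2^d$ points of each sign $\varepsilon$. For each integer $m$ with $|m|\le2^{d-1}$, choose disjoint sets $Y_m,Y_m'\subseteq Y$ of $|m|$ points each, on which $\varepsilon$ has the sign of $m$. For $m=1$ take $Y_1=\{(1,\dots,1)\}$. The function $F_m=1_{Y_m}-1_{Y'_m}$ is available by Step 1, and $\mu(1_{Y_m})=m$.

For $0\le j\le\ell$, let $c_j\colon Y\to C^r$ have the coordinates $F_m$, where $m$ runs through the entries of $v_j$. Put $q_j=c_j^+$. Applying $\mu$ coordinatewise, we get $\mu(q_j)=v_j$. Moreover, $q_0$ is the constant $0\in Q$, and $q_\ell=(y_0\cdots y_d)\,v$.

For $j\geq1$, the coordinates of $e_j=M_jq_j-q_{j-1}$ take values in $C$ by the choice of $K$. We also have $\mu(e_j)=M_jv_j-v_{j-1}=0$. So these coordinates are available by Step 1. By induction, $q_j=\mathrm{step}_{M_j}(q_{j-1},c_j,e_j)$ is available for every $j$. Hence so is $\mathrm{out}(q_\ell)=y_0\cdots y_d$.

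\emph{Step 3. Simulation of Boolean circuits.}
Step 2 gives a fixed circuit $\pi$ over $\m A$ that computes the product of any $d+1$ bits from the products of their proper subsets. Take a circuit of NAND gates, with $l$ gates in total, including the inputs. Going through it in topological order, we compute all products of at most $d$ gates as elements of $C$.

Let $\iota$ be the identity map onto $B$. Products of inputs are obtained with $\mathrm{and}$ and $\mathrm{num}$. Let $z=1-z'z''$ be the next gate, and let $W$ be a product of at most $d-1$ earlier gates. Then
\[
zW=\mathrm{sub}(W,\,z'z''W).
\]
Here $z'z''W$ is a product of at most $d+1$ earlier gates, so it is either already computed or given by one copy of $\pi$. With the accepting set $\{1\}\subseteq C$, we obtain a program of size $O(l^d)$ for the same Boolean function.
\end{proof}

\subsection{The immortal case}

If no product annihilates $v$, then every $C$-valued gate is a linear combination of a few monomials. This leads to a sparse real polynomial that vanishes exactly on the accepted inputs. We finish with the M\"obius inversion argument used for parity by Minsky and Papert \cite{MP}.

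\begin{lemma}\label{lem-immortal}
If $(\cM,v)$ is not mortal, then every program over $\m A$ computing the parity of $n$ bits has size $2^{\Omega(n)}$.
\end{lemma}

\begin{proof}
Let $(t,\iota,S)$ be such a program, with $l$ gates including the leaves. We may assume that every gate has a path to the output. Then the output is $\bot$ whenever some gate is $\bot$. Complementing $S$ if necessary, we assume that $\bot\notin S$. If $\iota(0)=1\in B$ and $\iota(1)=0\in B$, we swap the two values of $\iota$. After these changes, the set $X$ of accepted inputs is still one of the two parity classes. We identify real functions on $\{0,1\}^n$ with multilinear polynomials.

\emph{Step 1. Values in $B$.}
For every gate $G$ there is $\beta_G$, which is $0$ or a monomial (possibly $1$), such that $G(x)=\beta_G(x)$ whenever $G(x)\in B$. For an input gate we can take $0$, $1$ or $x_i$. For a constant or a $\tau$-gate we take a constant. At an $\mathrm{and}$-gate we multiply, and at a $\sqcap$-gate we copy from the first argument. The other gates never take values in $B$.

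Let $V$ be the real span of $1,x_1,\dots,x_n$ and all the $\beta_G$. It is spanned by at most $n+l+1$ monomials.

\emph{Step 2. Values in $C$ and $Q$.}
For every gate $G$ we construct $\gamma_G\in V$, a vector $\lambda_G$ of $r$ members of $V$, and a possibly empty product $N_G$ of matrices from $\cM$, such that
\[
G(x)\in C\ \Rightarrow\ G(x)=\gamma_G(x),
\qquad
G(x)\in Q\ \Rightarrow\ N_G\,G(x)=\lambda_G(x).
\]
For leaves and $\tau$-gates, take the empty product and suitable affine functions. At a $\sqcap$-gate, copy the data from the first argument. Every other gate takes its values in $D$ from only one of the sets $B,C,Q$, so at most one of the two implications needs attention.
\begin{itemize}
\item If $G=\mathrm{num}(H)$, put $\gamma_G=\beta_H$.
\item If $G=\mathrm{sub}(H,H')$, put $\gamma_G=\gamma_H-\gamma_{H'}$.
\item If $G=\mathrm{step}_M(H,H_1,\dots,H_r,E_1,\dots,E_r)$, put $N_G=N_HM$ and
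\[
\lambda_G=\lambda_H+N_H(\gamma_{E_1},\dots,\gamma_{E_r})^{T}.
\]
This works because $M\,G(x)=H(x)+(E_1(x),\dots,E_r(x))^T$ whenever $G(x)\neq\bot$.
\item Let $G=\mathrm{out}(H)$. If $G(x)\ne\bot$, then $H(x)=G(x)\,v$, and so $G(x)\,N_Hv=\lambda_H(x)$. Since $(\cM,v)$ is not mortal and $v\neq 0$, some coordinate $(N_Hv)_i$ is nonzero. Put $\gamma_G=(\lambda_H)_i/(N_Hv)_i$.
\end{itemize}

\emph{Step 3. Indicators.}
Let $V_k$ be the span of the products of $k$ members of $V$. It is spanned by at most $(n+l+1)^k$ monomials. For every gate $G$ and every $s\in D$ there is $\chi_{G,s}\in V_{2Kr}$ such that
\[
G(x)\ne\bot\ \Rightarrow\ \chi_{G,s}(x)=[G(x)=s].
\]
For leaves and $\tau$-gates, affine functions suffice. At a $\sqcap$-gate we copy from the first argument. For an $\mathrm{and}$-gate we use $\beta_G$ and $1-\beta_G$. For $\mathrm{num}$, $\mathrm{sub}$ and $\mathrm{out}$ we use Lagrange interpolation polynomials of degree $2K$ in $\gamma_G$. For a $\mathrm{step}$-gate we use a product of $r$ interpolation polynomials of degree at most $2K$, one in each of $\gamma_{H_1},\dots,\gamma_{H_r}$. If a gate cannot take the value $s$, we put $\chi_{G,s}=0$.

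\emph{Step 4. A sparse polynomial with zero set $X$.}
Let $Z$ be the sum of the squares of the following functions:
\begin{itemize}
\item the affine function $[G(x)=\bot]$, for every leaf $G$;
\item the product $\prod_i\chi_{H_i,s_i}$, for every gate $f(H_1,\dots,H_k)$ and every $\bar s\in D^k$ with $f(\bar s)=\bot$;
\item the function $\chi_{G,s}$, for the output gate $G$ and every $s\in D\setminus S$.
\end{itemize}
If $x\in X$, then no gate is $\bot$, so all the indicators are correct and $Z(x)=0$. Let $x\notin X$. If some gate is $\bot$, then the first such gate in topological order contributes $1$ to $Z(x)$. Otherwise the output gate contributes $1$. Thus $Z\geq0$, and $Z$ vanishes exactly on $X$. Moreover, $Z\in V_{\kappa}$ for $\kappa=4Kr(2r+1)$.

For a nonempty set $T\subseteq\{1,\dots,n\}$, the coefficient of $\prod_{i\in T}x_i$ in $Z$ is
\[
\sum_{R\subseteq T}(-1)^{|T|-|R|}Z(1_R).
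\]
The nonzero terms are those in which $|R|$ has the rejected parity. There is at least one such term, and all of them have the same sign. So $Z$ has at least $2^n-1$ monomials, and $(n+l+1)^{\kappa}\ge2^n-1$.
\end{proof}

\section{Failure of the dichotomy}

It remains to show that the statement of Theorem~\ref{thm-dichotomy} itself fails in the presence of a semilattice operation. Let $\m E$ have the universe $\{0,1\}^3$, the coordinatewise join $\vee$, and the operations
\[
x\cdot y=(x_1\wedge y_1,\,0,\,0),\qquad x*y=(0,\,0,\,x_1\wedge\neg y_2).
\]

\begin{theorem}\label{thm-eight}
The class $\palg E$ does not contain parity. If $\palg E\subseteq\pw$, then $\itdet=\ppoly$.
\end{theorem}

\begin{proof}
Consider a program with $l$ gates and an arbitrary $\iota$. The first coordinate of every gate is a monotone or antitone function of the input. The second coordinate is a constant or a disjunction of literals of one sign. The third coordinate is a disjunction of at most $l$ terms, each coming from a leaf or from a $*$-gate. The inputs satisfying one term form an upper or a lower subset of a subcube. They therefore induce a connected or empty subgraph of the cube. All of this remains true after fixing some variables.

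Suppose that the program computes the parity of $3n$ bits. By Lemma~\ref{lem-chain}, the first two coordinates of the output are constant on some $n$-dimensional subcube. There the third coordinate is the parity or its negation. A connected subset of a parity class has at most one element, so $l\ge2^{n-1}$.

Now let $L\in\ppoly$. Take polynomial-size monotone circuits $F_n^+$ such that $F_n^+(z,\neg z)=[z\in L]$ for $z\in\{0,1\}^n$. For bits $x_1,\dots,x_{n+1}$ and blocks $y^1,\dots,y^n\in\{0,1\}^{2n}$, consider
\[
\bigvee_{j=1}^n\bigl(F_n^+(y^j)\wedge x_j\wedge\neg x_{j+1}\bigr).
\]
With $\iota(b)=(b,b,0)$, this function is the third coordinate of a polynomial-size circuit over $\m E$.

Order the variables as $x_1,y^1,x_2,y^2,\dots,x_{n+1}$. Let $X_j$ leave $y^j$ free, set the earlier variables to $1$ and set the later ones to $0$. These subcubes are increasing, and on $X_j$ our function equals $F_n^+(y^j)$. If $\palg E\subseteq\pw$, then by Lemma~\ref{lem-chain} the functions $F_n^+$ have polynomial-size $\bar p$-circuits for some $\bar p$. Substituting $(z,\neg z)$ gives $L\in\itdet$.
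\end{proof}

\section{Final remarks and open problems}\label{sec-final}

We have not proved that $\pw\ne\ppoly$. By Lemma~\ref{lem-pw}, this would separate $\NC^1$ from $\ppoly$. The assumption $\itdet\neq\ppoly$ in Corollary~\ref{cor-opt} is exactly what is needed for richness to be the right criterion. Indeed, suppose that $\itdet=\ppoly$. Then the circuit value problem has polynomial-size $\bar p$-circuits for one fixed $\bar p$, and hence so does every language in $\ppoly$. By Fact~\ref{fact-solv}, some solvable Malcev algebra then recognizes all of $\ppoly$. By (T4), this algebra has no lattice pair, so it is not rich.

For congruence modular varieties we know exactly which languages are recognized by algebras that are not rich. For Hobby--McKenzie algebras we have only an upper bound.

\begin{problem}
Determine the union of the classes $\palg A$ over all Hobby--McKenzie algebras that are not rich.
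\end{problem}

Corollary~\ref{cor-opt} concerns conditions on the variety generated by an algebra. Conditions on the typeset of the algebra alone may behave differently. The algebras in Theorem~\ref{thm-undec} have typeset $\{\tn5\}$, while Theorem~\ref{thm-main} settles all typesets contained in $\{\tn3,\tn4\}$ unconditionally.

\begin{problem}
Assume that $\itdet\ne\ppoly$. Is $\palg A=\ppoly$ decidable for algebras with $\tn5\notin\typset A$?
\end{problem}

\end{document}
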